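\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pf}[1]{\medskip\par\noindent{\bf #1.}\ \ }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Sharp rates for universal sequential prediction\\ of ergodic time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\"orfi, Lugosi, and Morvai obtained a universal predictor for binary ergodic processes by competing with the empirical Markov strategies of all orders, at a cost of order $\sqrt{\ln n/n}$. We show that the smallest possible cost is $(1+o(1))\sqrt{\ln\ln n/(2n)}$, and we construct a universal predictor which attains it on every sequence. We also find the optimal constant in the corresponding almost sure statement. For Markov processes of order $m$, the minimax excess error is shown to be $\gamma\sqrt{2^m/n}+O(2^m/n)$, where $\gamma\approx0.265$. Without knowing $m$, our predictor attains this constant up to a factor which tends to one as $m$ grows, and no predictor attains it exactly for two different orders. On each fixed Markov process its excess error is $O(1/n)$. The upper bound for individual sequences extends to prediction with side information.
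\end{abstract}

\section{Introduction}

Bits $y_1,y_2,\ldots$ are revealed one at a time, and each has to be guessed before it is seen. The guesses may use independent random variables $U_1,U_2,\ldots$, uniform on $[0,1]$. A \emph{strategy} $f$ guesses $f_t(y_1^{t-1},U_t)\in\{0,1\}$ at time $t$, and its loss is
\[
L_n(f)=\frac1n\sum_{t=1}^n I\{f_t(y_1^{t-1},U_t)\ne y_t\}.
\]
We write $\widehat L_n(f)$ for the expectation of $L_n(f)$ over the $U_t$. A \emph{forecaster} $p$ is a sequence of functions $p_t=p_t(y_1^{t-1})\in[0,1]$, and its cumulative loss is
\[
M_n(p)=\sum_{t=1}^n|p_t-y_t| .
\]
If $p_t$ is the probability that $f$ guesses 1, then $n\widehat L_n(f)=M_n(p)$. The letter $C$ denotes positive absolute constants, which may change from line to line.

Suppose that the bits come from a stationary ergodic process $\{Y_t\}_{-\infty}^\infty$, independent of the $U_t$. Algoet \cite{Alg} proved that every strategy satisfies
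\begin{equation}\label{algoet}
\liminf_{n\to\infty}L_n(f)\ge L^*=\E\min_{y\in\{0,1\}}\PP\{Y_0=y\mid Y_{-\infty}^{-1}\}\quad\mbox{almost surely.}
\end{equation}
A strategy is \emph{universal} if $L_n(f)\to L^*$ almost surely for every such process.

For $k\ge0$ and $t>k$, call $y_{t-k}^{t-1}$ the \emph{$k$-context} of time $t$. The \emph{empirical Markov strategy} $h^{(k)}$ inspects the bits $y_i$ at those times $k<i<t$ which have the same $k$-context as $t$. It guesses 0 if zeros form a strict majority among them. In all other cases, including $t\le k$, it guesses 1. Our starting point is the following result.

\begin{theorem}[Gy\"orfi, Lugosi, and Morvai \cite{GLM}]\label{glm}
For every stationary ergodic process,
\begin{equation}\label{approx}
\inf_{k\ge1}\limsup_{n\to\infty}L_n(h^{(k)})\le L^*\quad\mbox{almost surely.}
\end{equation}
There is a universal strategy $f$ such that, for all $n$ and $y_1^n$,
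\begin{equation}\label{old}
\widehat L_n(f)\le\min_{k\ge1}L_n(h^{(k)})+2.01\sqrt{\frac{\log_2n+1}{n}} .
\end{equation}
\end{theorem}

The same paper proves $\E L_n(f)-L^*=O(\sqrt{2^m\ln n/n})$ for Markov processes of order $m$. Other universal predictors were later given by Gy\"orfi and Ottucs\'ak \cite{GO} and by D\c{e}bowski and Steifer \cite{DS}, among others.

General methods for combining experts improve parts of Theorem \ref{glm}. With a prior on the orders, the cost of competing with $h^{(k)}$ can be made $O(\sqrt{\ln(k+2)/n})$; see Orabona and P\'al \cite{OP}. However, about $n$ of the experts may differ by time $n$, so the resulting uniform bound still has the order of (\ref{old}). For a large finite set of experts, Cai et al.\ recently attained the leading constant of the fixed-horizon regret without knowing the horizon (see the account in \cite{CD}). When the Markov order $m$ is known, the rate $\sqrt{2^m/n}$ goes back to Feder, Merhav, and Gutman \cite{FMG}; see also Cesa-Bianchi and Lugosi \cite{CL99}. In that case the rate $1/n$ for a fixed process is due to Merhav, Feder, and Gutman \cite{MFG}. Koolen, Gr\"unwald, and van Erven \cite{KGE} combine worst-case bounds with fast rates when the transition probabilities are bounded away from $1/2$.

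The purpose of this paper is to find the optimal form of Theorem \ref{glm}. In Section \ref{alg} we construct a universal strategy for which the last term of (\ref{old}) is replaced by
\[
(1+o(1))\sqrt{\frac{\ln\ln n}{2n}} .
\]
The gain comes from a property of the experts themselves: on every sequence, the strategies $h^{(k)}$ of all orders can be replaced by about $\ln n$ forecasters. Section \ref{low} shows that neither the rate nor the constant can be improved, even for coin tossing. In Section \ref{mark} we determine the minimax excess error for Markov processes, with its constant, and show how closely the new strategy approaches it. Section \ref{side} treats side information. We have not found these sharp bounds in the literature. The standard tools that enter the proofs are credited where they are used.

\section{An optimal universal algorithm}\label{alg}

Let $q_j$, $j\ge1$, be the probability distribution proportional to $1/(j\ln^2(j+1))$, and put $c_j=\ln(1/q_j)$. The \emph{exponentially weighted average with rate $\eta$} of forecasters $f^{(1)},f^{(2)},\ldots$ is
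\begin{equation}\label{ew}
p_t=\frac{\sum_jq_je^{-\eta M_{t-1}(f^{(j)})}f_t^{(j)}}{\sum_jq_je^{-\eta M_{t-1}(f^{(j)})}} .
\end{equation}
The algorithm is built in three steps.

\medskip\noindent\emph{Grouping the orders.}
Call $t$ a \emph{$K$-repeat} if some time $K<t'<t$ has the same $K$-context as $t$. For $i\ge0$ define a forecaster $\bar h^{(i)}$ as follows. On the subsequence of $2^i$-repeats, it combines the experts $h^{(k)}$, $2^i\le k<2^{i+1}$, by the algorithm of Lemma \ref{small} in the Appendix. At the remaining times all these experts guess 1, and so does $\bar h^{(i)}$. Form the list
\[
(f^{(1)},f^{(2)},\ldots)=(h^{(0)},\bar h^{(0)},h^{(1)},\bar h^{(1)},\ldots).
\]

\noindent\emph{One advisor for each scale.}
For $i,r\ge1$, let $a^{(i,r)}$ be the exponentially weighted average of this list with rate $r2^{-i}$. Let $a^{(i)}$ be the exponentially weighted average of $a^{(i,1)},a^{(i,2)},\ldots$ with rate $2^{-i}$. These will be used for odd $i$.

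For even $i$ we use \emph{partial rules}, that is, maps $\phi:\{0,1\}^m\to\{0,1,*\}$ with $m\ge0$. Fix a sequence $\phi_2,\phi_4,\ldots$ in which every partial rule occurs infinitely often and the order $m$ of $\phi_i$ is less than $i$.

\medskip\noindent\emph{Joining the scales.}
At time $t$, put $p_t^{(i)}=b_t^{(i)}=1$ for all $i>t$. Then proceed through $i=t,t-1,\ldots,1$. If $i$ is odd, let $b_t^{(i)}=a_t^{(i)}$. If $i$ is even, let $b_t^{(i)}$ be the value of $\phi_i$ on the current context, with $*$ replaced by $p_t^{(i+1)}$. In both cases set
\begin{equation}\label{join}
p_t^{(i)}=\frac{p_t^{(i+1)}+w_t^{(i)}b_t^{(i)}}{1+w_t^{(i)}} .
\end{equation}
The weights are given by $w_1^{(i)}=1$ and
\[
w_{t+1}^{(i)}=w_t^{(i)}\left(1+2^{-i}\bigl(|p_t^{(i+1)}-y_t|-|b_t^{(i)}-y_t|\bigr)\right).
\]
The proposed strategy is $g_t=I\{U_t\le p_t^{(1)}\}$.

\medskip\noindent{\bf Remarks.}
1. A single step (\ref{join}) is the rule of Even-Dar et al.\ \cite{EKMW} and Sani, Neu, and Lazaric \cite{SNL} for competing with one forecaster at a bounded cost relative to another.

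\medskip\noindent
2. The even levels are needed only in Theorem \ref{adapt}(b), where some transition probabilities may equal $1/2$. We have not tried to minimize the amount of computation.

\medskip
Our main result is stated in terms of
\[
\kappa(k,n)=16+\min\{k,\ln n\}.
\]
The number 16 ensures that $\ln\ln\kappa\ge1$.

\begin{theorem}\label{main}
{\rm(a)} For all $n\ge1$, $k\ge0$, and $y_1^n$, with $\kappa=\kappa(k,n)$,
\[
\widehat L_n(g)\le L_n(h^{(k)})+\sqrt{\frac{\ln\kappa}{2n}}+\frac{C\ln\ln\kappa}{\sqrt n}.
\]
{\rm(b)} For every infinite sequence of bits,
\[
\limsup_{n\to\infty}\sqrt{\frac{n}{2\ln\ln n}}\left(L_n(g)-\min_{k\ge0}L_n(h^{(k)})\right)\le1\quad\mbox{almost surely.}
\]
{\rm(c)} The strategy $g$ is universal.
\end{theorem}

The proof rests on the fact that an expert of high order seldom errs in a context it has already seen.

\begin{lemma}\label{repeat}
For every $y_1^n$ and $K\ge1$, the expert $h^{(K)}$ makes at most $n\log_2n/(K+1)$ mistakes at the $K$-repeats $t\le n$.
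\end{lemma}

\pf{Proof}
Let $n_{s,y}$ count the times $K<t\le n$ with context $s$ and $y_t=y$. Along the visits to $s$, follow the number of ones minus the number of zeros. A mistake can occur only when this walk steps towards zero or leaves zero. There are exactly $\min_yn_{s,y}$ steps towards zero, and every departure from zero except the first is preceded by one of them. Hence the number of mistakes in question is at most $2\sum_s\min_yn_{s,y}$.

Extend $y_1^n$ periodically, and let $Z_i=y_{J+i}$ with $J$ uniform on $\{1,\ldots,n\}$. This process is stationary, and $n\PP\{Z_{-K}^{-1}=s,Z_0=y\}\ge n_{s,y}$. The binary entropy of $x$, in bits, is at least $2\min\{x,1-x\}$. Together with the standard bound on the conditional entropy of a stationary process, this gives
\[
2\sum_s\min_yn_{s,y}\le nH(Z_0\mid Z_{-K}^{-1})\le\frac{nH(Z_{-K}^0)}{K+1}\le\frac{n\log_2n}{K+1}.
\]
\epf

\begin{lemma}\label{list}
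For every $n$ and $k$ there is an index $j\le3\kappa\ln\kappa$, where $\kappa=\kappa(k,n)$, such that $M_n(f^{(j)})\le M_n(h^{(k)})+C\sqrt n$ for all $y_1^n$.
\end{lemma}

\pf{Proof}
All experts of order at least $n$ agree up to time $n$, so we may assume $k\le n$. If $k\le\kappa\ln\kappa$, take $j=2k+1$.

Otherwise $\kappa=16+\ln n$. Take $i=\lfloor\log_2k\rfloor$ and $j=2i+2\le3\kappa$, so that $f^{(j)}=\bar h^{(i)}$. This forecaster agrees with $h^{(k)}$ outside the $2^i$-repeats. On the repeats, the best expert of the group makes at most $2^{-i}n\log_2n$ mistakes, by Lemma \ref{repeat}. Lemma \ref{small} therefore gives
\[
M_n(\bar h^{(i)})-M_n(h^{(k)})\le C\left(\sqrt{i2^{-i}n\log_2n}+i+1\right).
\]
Since $k>\kappa\ln\kappa$, we have $i2^{-i}\le2(\log_2k)/k\le C/\kappa$. Also $i\le\log_2n\le2\kappa$, and the claim follows.
\epf

\begin{lemma}\label{layer}
For all $i$, $n$, and $y_1^n$,
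\begin{align}
M_n(p^{(1)})&\le M_n(p^{(i)})+2^i,\label{up}\\
M_n(p^{(i)})&\le M_n(b^{(i)})+2^i+2^{1-i}\sum_{t=1}^n|p_t^{(i)}-b_t^{(i)}|.\label{across}
\end{align}
\end{lemma}

\pf{Proof}
Write $\lambda=2^{-i}$, $w_t=w_t^{(i)}$, $\theta_t=w_t/(1+w_t)$, and $r_t=|p_t^{(i+1)}-y_t|-|b_t^{(i)}-y_t|$. Formula (\ref{join}) also holds for $t<i$, and the loss is affine in the forecast. Thus
\[
M_n(p^{(i+1)})-M_n(p^{(i)})=\sum_t\theta_tr_t,\qquad
M_n(p^{(i)})-M_n(b^{(i)})=\sum_t(1-\theta_t)r_t.
\]
Since $|\lambda r_t|\le1/2$, we have
\begin{align*}
\ln\frac{1+w_{t+1}}{1+w_t}&\le\lambda\theta_tr_t,\\
\ln\frac{1+1/w_{t+1}}{1+1/w_t}&\le-(1-\theta_t)\frac{\lambda r_t}{1+\lambda r_t}\le(1-\theta_t)(2\lambda^2r_t^2-\lambda r_t).
\end{align*}
In each line the left-hand sides sum to at least $-\ln2$. The first line gives $M_n(p^{(i)})\le M_n(p^{(i+1)})+2^i$, and adding these inequalities over the levels proves (\ref{up}). The second gives (\ref{across}), because $(1-\theta_t)r_t^2\le(1-\theta_t)|r_t|=|p_t^{(i)}-b_t^{(i)}|$.
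\epf

\pf{Proof of Theorem \ref{main}}
Choose an odd $i$ with $\sqrt n\le2^i\le4\sqrt n$. Since $M_n(b^{(i)})\le M_n(a^{(i)})+i$, Lemma \ref{layer} gives $M_n(p^{(1)})\le M_n(a^{(i)})+C\sqrt n$. Two applications of Lemma \ref{hedge} show that, for all $j$ and $r$,
\[
M_n(a^{(i)})\le M_n(f^{(j)})+\frac{c_j}{r2^{-i}}+\frac{r2^{-i}n}{8}+2^ic_r+\frac{2^{-i}n}{8}.
\]
Take $r=\lceil2^i\sqrt{8c_j/n}\,\rceil\le1+4\sqrt{8c_j}$. We obtain
\begin{equation}\label{general}
M_n(p^{(1)})\le M_n(f^{(j)})+\sqrt{nc_j/2}+C\sqrt n\ln(2+c_j).
\end{equation}
The index of Lemma \ref{list} has $c_j\le\ln\kappa+C\ln\ln\kappa$. This proves (a).

For a fixed sequence of bits, the mistakes of $g$ are independent. The maximal form of Hoeffding's inequality gives
\[
\PP\Bigl\{\max_{t\le n}t\bigl(L_t(g)-\widehat L_t(g)\bigr)\ge x\Bigr\}\le e^{-2x^2/n}.
\]
Apply this at $n=\lceil(1+\epsilon)^j\rceil$ with $x=(1+\epsilon)\sqrt{(n/2)\ln\ln n}$, use the Borel--Cantelli lemma, and let $\epsilon\to0$. Almost surely,
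\[
L_n(g)-\widehat L_n(g)\le(1+o(1))\sqrt{\ln\ln n/(2n)}.
\]
Adding (a) proves (b). Finally, (c) follows from (b), (\ref{algoet}), and (\ref{approx}).
\epf

\section{Lower bounds}\label{low}

Both constants in Theorem \ref{main} are optimal. The first is optimal throughout the range of $k$ and $n$.

\begin{theorem}\label{lower}
Let $Y_1,Y_2,\ldots$ be independent fair bits, and let $f$ be any strategy.

\noindent{\rm(a)} For all $K,n\ge1$,
\[
\E\Bigl[L_n(f)-\min_{1\le k\le K}L_n(h^{(k)})\Bigr]\ge\sqrt{\frac{\ln\kappa(K,n)}{2n}}-\frac C{\sqrt n}.
\]
{\rm(b)} Almost surely,
\[
\limsup_{n\to\infty}\sqrt{\frac{n}{2\ln\ln n}}\left(L_n(f)-\min_{k\ge1}L_n(h^{(k)})\right)\ge1.
\]
\end{theorem}

Put $\sigma_t=2Y_t-1$ and $e_t^{(k)}=2h_t^{(k)}-1$. We first show that experts of distant orders are almost uncorrelated.

\begin{lemma}\label{corr}
For independent fair bits and $0\le k<l\le\frac1{100}\log_2n$,
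\[
\E\left|\frac1n\sum_{t=1}^ne_t^{(k)}e_t^{(l)}\right|\le2^{-(l-k)/2}+Cn^{-1/20}.
\]
\end{lemma}

\pf{Proof}
We may assume that $n$ is large. Cut $[n^{5/6},n]$ into blocks of length $B=\lceil n^{2/3}\rceil$, discarding an incomplete block. At most $Cn^{5/6}$ times are left out. It therefore suffices to prove the bound for the average over one block, starting at $t_0$, say.

Let $j\in\{k,l\}$ and $s\in\{0,1\}^j$. Let $W_s(i)$ be the sum of $\sigma_t$ over the first $i$ times $t>j$ with context $s$. For fixed $j$, the $W_s$ are independent simple random walks, since the bits may be drawn from a separate independent supply for each context. Let $N_s(t)$ be the number of these visits before time $t$. Occurrences of $s$ at distance at least $j$ are independent. Hence the number of occurrences in any interval has variance at most the length of the interval.

Choose an odd integer $i_j$ within distance 1 of $t_02^{-j}$, and let $\xi_s$ be the sign of $W_s(i_j)$. For $t$ in the block, $|\E N_s(t)-i_j|\le B+2$. By Chebyshev's inequality,
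\[
\PP\{|N_s(t)-i_j|>2B\}\le Cn^{-1/3}.
\]
The probability that $W_s$ has a zero in $[i_j-2B,i_j+2B]$ is at most $C\sqrt{B/i_j}$. Indeed, each value of $W_s(i_j-2B)$ has probability at most $C/\sqrt{i_j}$, and the largest displacement in the next $4B$ steps is independent of it and has mean at most $C\sqrt B$. Take a union bound over the $2^j\le n^{1/100}$ contexts. It shows that, except with probability $Cn^{-1/20}$, the guess $e_t^{(j)}$ equals $\xi_s$ for the current $j$-context $s$.

Each $v\in\{0,1\}^l$ occurs in the block with a relative frequency whose expected distance from $2^{-l}$ is at most $B^{-1/2}$. Consequently, up to an error of mean absolute value at most $Cn^{-1/20}$, the block average equals
\[
2^{-l}\sum_{u\in\{0,1\}^k}\xi_u\sum_{v\ \mathrm{ending\ in}\ u}\xi_v .
\]
Each inner sum consists of $2^{l-k}$ independent fair signs, so its mean absolute value is at most $2^{(l-k)/2}$.
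\epf

\pf{Proof of Theorem \ref{lower}}
We show that if $\kappa=\kappa(K,n)$ is sufficiently large, then
\begin{equation}\label{tail}
\PP\left\{\min_{1\le k\le K}L_n(h^{(k)})>\frac12-\sqrt{\frac{\ln\kappa}{2n}}+\frac2{\sqrt n}\right\}\le\frac C{\kappa^2}.
\end{equation}
Put $K'=\min\{K,\frac1{100}\log_2n\}$, $d=\lfloor K'/\ln^2K'\rfloor$, and $r=\lceil20\log_2d\rceil$. For large $\kappa$ we have $dr\le K'$, $\sqrt\kappa\le d\le\log_2n$, and $\sqrt{2\ln d}\ge\sqrt{2\ln\kappa}-1$. Define
\[
v_t=n^{-1/2}\bigl(e_t^{(r)},e_t^{(2r)},\ldots,e_t^{(dr)}\bigr)^{\top},\qquad
G=\sum_{t=1}^nv_t\sigma_t,\qquad \Sigma_t=\sum_{i=1}^tv_iv_i^{\top}.
\]
Then $L_n(h^{(jr)})=1/2-G_j/(2\sqrt n)$. The diagonal entries of $\Sigma_n$ equal 1. By Lemma \ref{corr}, the other entries have mean absolute value at most $Cd^{-10}$. Hence the event $A=\{\|\Sigma_n-\mathrm{Id}\|\le1/d\}$, defined with the operator norm, satisfies $\PP\{A^c\}\le Cd^{-7}$.

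We compare $G$ with a normal vector by Lindeberg's method, completing the conditional covariance as is customary for martingales (cf.\ Bolthausen \cite{Bol}). Let $\Lambda=(1+1/d)\mathrm{Id}$. Put $\tilde v_t=v_t$ if $\Lambda-\Sigma_t$ is positive semidefinite, and $\tilde v_t=0$ otherwise. With an independent standard normal vector $Z$, define
\[
V_t=\sum_{i\le t}\tilde v_i\sigma_i+\Bigl(\Lambda-\sum_{i\le t}\tilde v_i\tilde v_i^{\top}\Bigr)^{1/2}Z.
\]
Fix a smooth $\chi:\mathbb R\to[0,1]$ which is 1 on $(-\infty,-1]$ and 0 on $[0,\infty)$. Let $u=\sqrt{2\ln d}-1$ and $\Psi(x)=\prod_{j\le d}\chi(x_j-u)$.

Given $Y_1^{t-1}$, the vector $\tilde v_t$ is fixed and $X=V_t-\tilde v_t\sigma_t$ is independent of $\sigma_t$. Moreover, $V_{t-1}$ has the conditional law of $X+\tilde v_t\zeta$, with $\zeta$ an independent standard normal variable. The first two moments of $\sigma_t$ and $\zeta$ agree, and the third derivative of $z\mapsto\Psi(X+\tilde v_tz)$ is bounded by $Cd^3n^{-3/2}$. Taylor's formula, summed over $t$, yields
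\[
\E\Psi(V_n)\le\E\Psi(V_0)+Cd^3n^{-1/2}\le\Phi(u)^d+Cd^3n^{-1/2},
\]
where $\Phi$ is the standard normal distribution function. On $A$, the coordinates of $V_n-G$ are conditionally normal with mean zero and variance at most $2/d$. Therefore
\[
\PP\{\max_jG_j\le u-2\}\le\PP\{A^c\}+de^{-d/4}+\Phi(u)^d+Cd^3n^{-1/2}\le Cd^{-7}.
\]
The last step uses $1-\Phi(u)\ge7(\ln d)/d$, which holds for large $d$. This proves (\ref{tail}).

The mistake indicators of any strategy are independent fair bits, so $\E L_n(f)=1/2$. For large $\kappa$, part (a) follows from (\ref{tail}), since on the exceptional event $\max_jG_j\ge-|G_1|$ and $\E|G_1|\le1$. For bounded $\kappa$ it holds because its left-hand side is nonnegative.

For (b), apply (\ref{tail}) with $K=n=2^i$. The probabilities are summable in $i$. Thus, almost surely along the powers of two,
\[
\min_{k\ge1}L_n(h^{(k)})\le1/2-(1-o(1))\sqrt{\ln\ln n/(2n)}.
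\]
The classical law of the iterated logarithm holds along the powers of two, since its lower half is proved along geometric sequences of large ratio. Hence, for each $\epsilon>0$, almost surely $L_n(f)\ge1/2+(1-\epsilon)\sqrt{\ln\ln n/(2n)}$ for infinitely many of these $n$.
\epf

\noindent{\bf Remark.}
If $K$ and $n$ are known, one may apply exponential weighting with a uniform prior to the first $\lfloor3\kappa\ln\kappa\rfloor$ forecasters of the list. Lemmas \ref{list} and \ref{hedge} and Theorem \ref{lower} then give
\[
\inf_f\max_{y_1^n}\Bigl(\widehat L_n(f)-\min_{1\le k\le K}L_n(h^{(k)})\Bigr)=\sqrt{\frac{\ln\kappa(K,n)}{2n}}+O\Bigl(\frac1{\sqrt n}\Bigr),
\]
uniformly in $K$. We do not know whether the factor $\ln\ln\kappa$ in the remainder of Theorem \ref{main}(a) is necessary.

\section{Markov processes}\label{mark}

Now let $\{Y_t\}$ be a stationary ergodic Markov process of order $m\ge0$, with state $s_t=Y_{t-m}^{t-1}$ and stationary law $\pi$. For $\pi(s)>0$, the \emph{margin} of the state $s$ is
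\[
\Delta(s)=|2\PP\{Y_t=1\mid s_t=s\}-1|.
\]
For $0\le\delta\le1$, let $\M(m,\delta)$ be the class of these processes whose margins are all at least $\delta$. Thus $\M(m,0)$ contains all of them, and no mixing rate is assumed. Let $Y_t^*$ be the Bayes guess. If $f$ guesses 1 with probability $p_t$, its expected number of excess mistakes is
\begin{equation}\label{excess}
D_n(f)=n\bigl(\E L_n(f)-L^*\bigr)=\sum_{t=1}^n\E\bigl[\Delta(s_t)\,|p_t-Y_t^*|\bigr].
\end{equation}
We also denote this quantity by $D_n(p)$.

To state the results, define
\[
\psi(a)=\frac1a\int_0^a2z\Phi(-z)\,dz,\qquad
F(\Delta,x)=\Delta\int_0^x\Phi(-\Delta\sqrt u)\,du=\sqrt x\,\psi(\Delta\sqrt x).
\]
The function $z\Phi(-z)$ is strictly log-concave, so $\psi$ increases up to a unique point $a^*$ and then decreases. Put $\gamma=\psi(a^*)$. Numerically, $a^*\approx1.25$ and $\gamma\approx0.265$. This number also occurs in Vogel's work on two-armed bandits \cite{Vog}. Let
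\[
\Gamma(\delta,x)=\max_{\Delta\ge\delta}F(\Delta,x).
\]
The maximum is attained at $\Delta=\max\{\delta,a^*/\sqrt x\}$. Since $\int_0^\infty2z\Phi(-z)\,dz=1/2$, for this $\Delta$ we have
\begin{equation}\label{size}
\gamma a^*/\Delta\le\Gamma(\delta,x)\le1/(2\Delta).
\end{equation}
In particular, $\Gamma(0,x)=\gamma\sqrt x$, while $\Gamma(\delta,x)\to1/(2\delta)$ as $x\to\infty$ if $\delta>0$. The function $F$ is concave in $x$. So is $\Gamma$, because its two concave pieces have equal derivatives where they meet.

\begin{theorem}\label{minimax}
For all $m$, $n$, and $\delta$, with $\Gamma=\Gamma(\delta,n2^{-m})$,
\[
2^m\bigl(\Gamma-C\ln(2+\Gamma)\bigr)\le\inf_f\sup_{\M(m,\delta)}D_n(f)\le\sup_{\M(m,\delta)}D_n(h^{(m)})\le2^m(\Gamma+C).
\]
For $\delta=0$ the logarithmic factor may be omitted, so that
\[
\Bigl|\inf_f\sup_{\M(m,0)}D_n(f)-\gamma\sqrt{2^mn}\Bigr|\le C2^m .
\]
\end{theorem}

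\begin{theorem}\label{adapt}
{\rm(a)} With the same notation, the strategy $g$ of Section \ref{alg} satisfies
\[
\sup_{\M(m,\delta)}D_n(g)\le2^m\Gamma\left(1+C\sqrt{\frac{\ln(m+2)}{2^m}}\right)+C2^m .
\]
{\rm(b)} For every stationary ergodic Markov process of any order, $\E L_n(g)-L^*=O(1/n)$.
\end{theorem}

Thus $g$ is minimax up to a factor $1+o(1)$ as $m$ and $\Gamma$ tend to infinity, although it uses none of $m$, $n$, and $\delta$. One would like to have this for each fixed order as well. That is impossible.

\begin{theorem}\label{two}
For all $0\le k<l$ and every strategy $f$, which may even depend on $n$,
\[
\liminf_{n\to\infty}\ \max_{m\in\{k,l\}}\ \sup_{\M(m,0)}\frac{D_n(f)}{\gamma\sqrt{2^mn}}>1.
\]
\end{theorem}

\pf{Proof of Theorem \ref{minimax}, upper bound}
The first $m$ rounds contribute at most $m\le2^m$ to (\ref{excess}). We show that the later visits to a state $s$ contribute at most $F(\Delta(s),n\pi(s))+C$. The bound then follows by summing over $s$ and using the concavity of $\Gamma$.

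Write $\Delta=\Delta(s)$, which we may assume positive, and $\theta=(1+\Delta)/2$. Let $B_j$ count the correct Bayes guesses among the first $j$ visits to $s$ after time $m$. Then $S_j=2B_j-j$ is a random walk with steps $\pm1$ of mean $\Delta$. Let $N$ be the number of visits in $(m,n]$. The contribution of $s$ is at most
\begin{equation}\label{contrib}
\Delta\,\E\sum_{0\le j<N}I\{S_j\le0\}.
\end{equation}
Let $J=\max\{j:S_j\le0\}$. By Hoeffding's lemma, $\exp(-\Delta S_j+j\Delta^2/2)$ is a supermartingale, so
\begin{equation}\label{last}
\PP\{J\ge j\}\le e^{-j\Delta^2/2}.
\end{equation}
If $\Delta>1/2$, this bounds (\ref{contrib}) by $C$. Assume $\Delta\le1/2$.

The difficulty is that $N$ depends on the walk. We replace it by a copy that does not. By the strong Markov property, the return times to $s$ may be drawn from two i.i.d.\ sequences, $T_i^+$ after a correct Bayes guess and $T_i^-$ after an incorrect one. These two sequences, the walk, and the time $\tau$ of the first visit are independent. Put
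\[
\Theta(a,b)=\tau+\sum_{i\le a}T_i^++\sum_{i\le b}T_i^- .
\]
Then $N=\min\{j:\Theta(B_j,j-B_j)>n\}$. Define $N'$ by the same formula, with the same $\Theta$ and an independent copy $B'$ of $B$. Then $N'$ has the law of $N$ and is independent of the walk $S$. By Lemma \ref{walk} and Jensen's inequality, (\ref{contrib}) with $N'$ in place of $N$ is at most $F(\Delta,n\pi(s))+C$.

It remains to count the indices $N'\le j<N$ with $S_j\le0$. If there are any, let $j_0\le J$ be the largest. Then
\[
\Theta(B_{j_0},j_0-B_{j_0})\le n<\Theta(B'_{N'},N'-B'_{N'}).
\]
As $\Theta$ is monotone, either $B_{j_0}<B'_{N'}$ or $j_0-B_{j_0}<N'-B'_{N'}$. Both $\theta$ and $1-\theta$ are at least $1/4$, so in either case $j_0-N'\le4V_J$, where
\[
V_i=\max_{j\le i}|B_j-\theta j|+\max_{j\le i}|B_j'-\theta j|.
\]
Doob's inequality gives $\E V_i^2\le4i$. With $\nu=\lceil\Delta^{-2}\rceil$, the Cauchy--Schwarz inequality and (\ref{last}) yield
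\[
\E V_J\le\sum_{i\ge1}\E\bigl[V_{i\nu}I\{J\ge(i-1)\nu\}\bigr]\le\sum_{i\ge1}2\sqrt{i\nu}\,e^{-(i-1)/4}\le C/\Delta.
\]
These indices therefore add at most $\Delta(4\E V_J+1)\le C$ to (\ref{contrib}).
\epf

For the lower bound we choose a chain at random. Given signs $\omega(s)=\pm1$, let $P_\omega$ be the transition matrix on $\{0,1\}^m$ under which the bit 1 follows $s$ with probability $(1+\Delta\omega(s))/2$. Let $\pi_\omega$ be its stationary law and $\mu$ the uniform law. The point of the next lemma is that its constants do not depend on $m$.

\begin{lemma}\label{env}
There is an absolute constant $0<\Delta_0\le1/10$ with the following properties for all $m$ and $\Delta\le\Delta_0$.

\noindent{\rm(a)} For all $\omega$ and all states $x$, $\sum_{t\ge0}\|P_\omega^t(x,\cdot)-\pi_\omega\|_2\le C$.

\noindent{\rm(b)} If the $\omega(s)$ are independent fair signs, then $\E\|\pi_\omega-\mu\|_1\le C\Delta$.
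\end{lemma}

\pf{Proof}
The case $m=0$ is trivial. Drop the index $\omega$, and put $\alpha=0.55$ and $\rho=0.83$. For $t\le m$, a path of length $t$ is determined by its endpoints. Thus $P^t(x,y)\le\alpha^t$ and $\|P^t(x,\cdot)\|_2\le\alpha^{t/2}$, and also $\pi(y)\le\alpha^m$. Moreover $P^m(x,y)\ge0.9^m\mu(y)$, which implies
\[
\|P^t(x,\cdot)-\pi\|_1\le2(1-0.9^m)^{\lfloor t/m\rfloor}.
\]
Writing $P^t(x,\cdot)-\pi=(P^{t-m}(x,\cdot)-\pi)P^m$, we get
\[
\sum_{t\ge m}\|P^t(x,\cdot)-\pi\|_2\le2m\,\alpha^{m/2}\,0.9^{-m}\le2m\rho^m .
\]
This proves (a). It also shows that $Z(x,\cdot)=\sum_{t\ge0}(P^t(x,\cdot)-\pi)$ satisfies
\begin{equation}\label{green}
\Bigl\|Z(x,\cdot)-\sum_{t<m}P^t(x,\cdot)\Bigr\|_2\le3m\rho^m .
\end{equation}

Let $s^0$ and $s^1$ be the two successors of $s$. Let $P^{(s)}$ and $\pi^{(s)}$ be obtained by reversing the sign $\omega(s)$. Then
\begin{equation}\label{flip}
\pi^{(s)}-\pi=\pi^{(s)}(P^{(s)}-P)Z=\pm\Delta\,\pi^{(s)}(s)\bigl(Z(s^1,\cdot)-Z(s^0,\cdot)\bigr).
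\end{equation}
Put $\bar\pi=\E\pi$. Since $\pi^{(s)}$ has the same law as $\pi$, the Efron--Stein inequality and (a) give
\begin{equation}\label{es}
\E\|\pi-\bar\pi\|_2^2\le C\Delta^2\,\E\|\pi\|_2^2 .
\end{equation}

Next we compare $\bar\pi$ with $\mu$. Let $P_0$ be the transition matrix of fair bits. Taking expectations in $\pi=\pi P$, and noting that each state has two predecessors, we find
\[
\|\bar\pi-\bar\pi P_0\|_2^2\le C\Delta^2\sum_s\bigl(\E[\omega(s)\pi(s)]\bigr)^2 .
\]
By (\ref{green}) and (\ref{flip}),
\[
|\E[\omega(s)\pi(s)]|\le\tfrac12\E|\pi^{(s)}(s)-\pi(s)|\le C\Delta\,\bar\pi(s)\bigl(m\rho^m+z(s)\bigr),
\]
where $z(s)=\sum_{t<m}\alpha^tI\{s\mbox{ lies on a closed path of length }t+1\}$. At most $2^{t+1}$ states lie on such paths, and $\alpha\sqrt2<1$, so $\|z\|_2\le C$. The matrix $P_0$ is doubly stochastic, hence a contraction in $\ell^2$, and $\bar\pi P_0^m=\mu$. Therefore
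\[
\|\bar\pi-\mu\|_2\le m\|\bar\pi-\bar\pi P_0\|_2\le C\Delta^2\bigl(m^2\rho^m\|\bar\pi\|_2+m\alpha^m\bigr)\le C\Delta^2\|\bar\pi\|_2 ,
\]
where we used $\|\bar\pi\|_2\ge2^{-m/2}$. Combined with (\ref{es}), this gives
\[
\E\|\pi-\mu\|_2^2\le C\Delta^2\,\E\|\pi\|_2^2=C\Delta^2\bigl(2^{-m}+\E\|\pi-\mu\|_2^2\bigr).
\]
If $\Delta_0$ is small enough, it follows that $\E\|\pi-\mu\|_2^2\le C\Delta^22^{-m}$. The Cauchy--Schwarz inequality proves (b).
\epf

\pf{Proof of Theorem \ref{minimax}, lower bound}
Let $x=n2^{-m}$ and $\Delta=\max\{\delta,a^*/\sqrt x\}$. If $\Delta>\Delta_0$, then $\Gamma\le C$ by (\ref{size}), and there is nothing to prove. Otherwise put
\[
N=\bigl\lfloor\min\{x,2\Delta^{-2}\ln(1/\Delta)\}\bigr\rfloor,\qquad n'=2^mN\le n .
\]
The bound $\Phi(-z)\le e^{-z^2/2}$ shows that $F(\Delta,N)\ge\Gamma-3$.

Let $Q$ be the law under which $\omega$ is uniform and the bits follow the stationary chain $P_\omega$. Each of these chains belongs to $\M(m,\delta)$. Define $Q'$ in the same way, except that $s_1$ is uniform and independent of $\omega$. By Lemma \ref{env}(b), the total variation distance between $Q$ and $Q'$ is at most $C\Delta$.

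Let $\hat\sigma_t=2f_t-1$, and let $W_t$ be the sum of $\sigma_i=2Y_i-1$ over the times $1\le i<t$ with $s_i=s_t$. Under $Q'$, the conditional mean of $\omega(s_t)$ given $Y_{1-m}^{t-1}$ and $U_t$ is $\tanh(W_t\,\mathrm{artanh}\,\Delta)$. Hence
\[
\sum_{t\le n'}Q'\{\hat\sigma_t\ne\omega(s_t)\}\ge\sum_{t\le n'}Q'\{\omega(s_t)W_t<0\}+\E_{Q'}T,
\]
where
\[
T=\sum_{t\le n'}\tanh(\Delta|W_t|)\,I\{\hat\sigma_tW_t<0\}.
\]
Using (\ref{excess}), and passing from $Q$ to $Q'$ and back, we obtain
\begin{equation}\label{bayes}
\sup_{\M(m,\delta)}D_n(f)\ge\Delta\sum_{t\le n'}Q\{\omega(s_t)W_t<0\}+\Delta\E_{Q'}T-C\Delta^2n'.
\end{equation}

Along the successive visits to $s$, the quantity $\omega(s)W_t$ is a random walk with steps $\pm1$ of mean $\Delta$. Let $N_s$ be the number of visits up to time $n'$. Replacing the first $N_s$ visits by the first $N$ changes the number of negative values of this walk by at most $|N_s-N|$. By Lemma \ref{walk}, the first term on the right of (\ref{bayes}) is thus at least
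\[
2^m(F(\Delta,N)-C)-\Delta\,\E_Q\sum_s|N_s-N|.
\]
Given $\omega$, the count $N_s$ has mean $n'\pi_\omega(s)$. By Lemma \ref{env}(a), its variance is at most
\[
2n'\pi_\omega(s)\sum_{t\ge0}|P_\omega^t(s,s)-\pi_\omega(s)|\le Cn'\pi_\omega(s).
\]
With Lemma \ref{env}(b), this gives $\E_Q\sum_s|N_s-N|\le C\sqrt{2^mn'}+C\Delta n'$. Since $\Delta\sqrt N\le1+\Delta^2N$, we conclude that
\begin{equation}\label{strong}
\sup_{\M(m,\delta)}D_n(f)\ge2^m\bigl(\Gamma-C-C\Delta^2N\bigr)+\Delta\E_{Q'}T .
\end{equation}
Here $T\ge0$, and $\Delta^2N\le2\ln(1/\Delta)\le C\ln(2+\Gamma)$ by (\ref{size}). If $\delta=0$, then $\Delta^2N\le(a^*)^2$.
\epf

\pf{Proof of Theorem \ref{adapt}}
(a) Let $\epsilon=\sqrt{2^{-m}\ln(m+2)}\le1$. By Theorem \ref{minimax} and (\ref{size}), it suffices to show that
\begin{equation}\label{price}
D_n(g)\le D_n(h^{(m)})+C\epsilon2^m\min\bigl\{\sqrt{n2^{-m}},\,1/\delta\bigr\}
\end{equation}
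on $\M(m,\delta)$. The bound with the first entry of the minimum follows from Theorem \ref{main}(a).

For the second, let $\delta>0$. We use the familiar argument which turns second-order regret bounds into fast rates \cite{GSE,KGE}. By (\ref{excess}), any forecasters $p$ and $b$ satisfy
\[
\E\sum_{t\le n}p_t(1-p_t)\le\frac{D_n(p)}\delta,\qquad
\E\sum_{t\le n}|p_t-b_t|\le\frac{D_n(p)+D_n(b)}\delta .
\]
Choose an odd $i$ with $\epsilon\delta/32<2^{-i}\le\epsilon\delta/8$. Taking expectations in Lemmas \ref{hedge} and \ref{layer} gives
\begin{align*}
(1-\epsilon/8)D_n(a^{(i,1)})&\le D_n(h^{(m)})+2^ic_{2m+1},\\
(1-\epsilon/8)D_n(a^{(i)})&\le D_n(a^{(i,1)})+2^ic_1,\\
(1-\epsilon/4)D_n(p^{(i)})&\le(1+\epsilon/4)\bigl(D_n(a^{(i)})+i\bigr)+2^i,\\
D_n(g)&\le D_n(p^{(i)})+2^i .
\end{align*}
Thus $D_n(g)\le(1+C\epsilon)D_n(h^{(m)})+C\ln(m+2)/(\epsilon\delta)$. Theorem \ref{minimax} gives $D_n(h^{(m)})\le C2^m/\delta$, and (\ref{price}) follows.

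(b) If all margins vanish, then $D_n(g)=0$. Otherwise let $\delta$ be the smallest positive margin. Let $\phi$ be the partial rule which makes the Bayes guess on the states of positive margin and equals $*$ elsewhere. Choose an even $i$ with $\phi_i=\phi$ and $2^{-i}\le\delta/4$. Then $D_n(b^{(i)})\le i$.

If $t<i$ or $\Delta(s_t)=0$, then $p_t^{(i)}=b_t^{(i)}$. At all other times $b_t^{(i)}=Y_t^*$. Hence $\E\sum_{t\le n}|p_t^{(i)}-b_t^{(i)}|\le D_n(p^{(i)})/\delta$, and (\ref{across}) yields
\[
D_n(p^{(i)})\le i+2^i+\tfrac12D_n(p^{(i)}).
\]
By (\ref{up}), $D_n(g)$ is bounded in $n$.
\epf

\pf{Proof of Theorem \ref{two}}
Suppose that, along a subsequence of values of $n$, the ratio is at most $1+o(1)$ for both orders. Fix $m\in\{k,l\}$ and use (\ref{strong}) with $\delta=0$. For large $n$ we have $\Delta=a^*\sqrt{2^m/n}$ and $n-n'<2^m$. It follows that $\E_{Q'}T=o(n)$.

Let $Q_0$ be the law under which the bits are independent and fair. By convexity, the Kullback--Leibler divergence of $Q_0$ from $Q'$, restricted to $(Y_{1-m}^n,U_1^n)$, is at most $-\frac n2\ln(1-\Delta^2)$. This stays bounded. Hence events in these variables whose $Q'$-probability tends to zero also have $Q_0$-probability tending to zero. Since $0\le T\le n$, we get $\E_{Q_0}T=o(n)$.

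Under $Q_0$, the expected number of times $t\le n$ with $|W_t|\le\epsilon\sqrt n$ is at most $C2^m(\epsilon n+\sqrt n)$. At the other times, $\tanh(\Delta|W_t|)\ge\tanh(a^*\epsilon)$. For large $n$, moreover, $e_t^{(m)}$ is then the sign of $W_t$, because the count used by $h^{(m)}$ differs from $W_t$ by at most $m$. As $\epsilon$ is arbitrary, $f$ and $h^{(m)}$ disagree $o(n)$ times in $Q_0$-expectation.

This holds for both orders, so $\E_{Q_0}\frac1n\sum_te_t^{(k)}e_t^{(l)}\to1$ along the subsequence. This contradicts Lemma \ref{corr}.
\epf

\noindent{\bf Remark.}
Theorems \ref{adapt} and \ref{two} show that the relative price of not knowing the order is positive but can be made to vanish exponentially in $m$. We have not determined its best rate of decay.

\section{Prediction with side information}\label{side}

Suppose that a vector $x_t\in\mathbb R^d$ is observed before $y_t$ is guessed. We keep the notation $L_n$ and $\widehat L_n$ for the losses. Following \cite{GLM}, fix quantizers $G_1,G_2,\ldots$, each with finitely many cells. Define $h^{(k,\ell)}$ as $h^{(k)}$ was defined, but with the context
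\[
\bigl(y_{t-k}^{t-1},G_\ell(x_{t-k}),\ldots,G_\ell(x_t)\bigr).
\]
For each $\ell$, form a list $f^{(j,\ell)}$, $j\ge1$, from these experts as in Section \ref{alg}. Let $a^{(i,r)}$ now average all the $f^{(j,\ell)}$, with prior $q_jq_\ell$. The rest of the definition of $g$ is unchanged.

\begin{theorem}
For all $n$, $k$, $\ell$, $x_1^n$, and $y_1^n$, with $\kappa=\kappa(k,n)$,
\[
\widehat L_n(g)\le L_n(h^{(k,\ell)})+\sqrt{\frac{\ln(\kappa\ell)}{2n}}+\frac{C\ln\ln(\kappa\ell)}{\sqrt n}.
\]
The constant does not depend on the dimension or on the quantizers.

Suppose in addition that the partitions are nested, and that the largest diameter of the cells meeting any given ball tends to zero as $\ell\to\infty$. Then, for every stationary ergodic process $\{(X_t,Y_t)\}$,
\[
\lim_{n\to\infty}L_n(g)=R^*=\E\min_y\PP\{Y_0=y\mid Y_{-\infty}^{-1},X_{-\infty}^0\}\quad\mbox{almost surely.}
\]
\end{theorem}

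\pf{Proof}
In Lemma \ref{repeat}, let $Z_i=(Z_i',Z_i'')$ be the randomly shifted periodic extension of the pairs $(G_\ell(x_t),y_t)$. The number of mistakes at $K$-repeats is at most
\[
nH(Z_0''\mid Z_0',Z_{-K}^{-1})\le nH(Z_0\mid Z_{-K}^{-1})\le\frac{n\log_2n}{K+1},
\]
whatever the number of cells. A $k$-repeat is still a $K$-repeat for $K\le k$, so Lemma \ref{list} holds for each $\ell$. Inequality (\ref{general}) holds with $c_j+c_\ell$ in place of $c_j$, and $c_j+c_\ell\le\ln(\kappa\ell)+C\ln\ln(\kappa\ell)$. This proves the first statement.

By \cite[Section 4]{GLM}, under the stated conditions, almost surely
\[
\inf_{k,\ell}\limsup_{n\to\infty}L_n(h^{(k,\ell)})\le R^*\le\liminf_{n\to\infty}L_n(g).
\]
Since $L_n(g)-\widehat L_n(g)\to0$ almost surely, the second statement follows from the first.
\epf

\section{Appendix}

We collect three standard facts. The first concerns exponential weighting; see \cite[Chapter 2]{CL06}.

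\begin{lemma}\label{hedge}
For any prior $q$, the forecaster {\rm(\ref{ew})} satisfies, for all $j$, $n$, and $y_1^n$,
\[
M_n(p)\le M_n(f^{(j)})+\frac{\ln(1/q_j)}\eta+\frac{\eta n}8 .
\]
If $\eta\le1$, the last term may be replaced by $\eta\sum_{t\le n}p_t(1-p_t)$.
\end{lemma}

\pf{Proof}
Let $X_t$ be the loss at time $t$ of a forecaster drawn according to the current weights. Then $\E X_t=|p_t-y_t|$, and $\prod_{t\le n}\E e^{-\eta X_t}\ge q_je^{-\eta M_n(f^{(j)})}$. Hoeffding's lemma bounds $\ln\E e^{-\eta(X_t-\E X_t)}$ by $\eta^2/8$. For $\eta\le1$, the inequality $e^z\le1+z+z^2$, valid for $z\le1$, bounds it by $\eta^2\,\mathrm{Var}(X_t)\le\eta^2p_t(1-p_t)$.
\epf

\begin{lemma}[de Rooij et al.\ \cite{REGK}]\label{small}
Given the advice of $N$ experts with values in $[0,1]$, the algorithm AdaHedge forms weighted averages $p_t$ such that, for all $n$, all advice, and all outcomes,
\[
M_n(p)\le M_n^*+C\bigl(\sqrt{M_n^*\ln N}+\ln N+1\bigr).
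\]
Here $M_n^*$ is the smallest cumulative loss of an expert. The algorithm does not need to know $n$ or $M_n^*$.
\end{lemma}

\begin{lemma}\label{walk}
Let $S_j$ be a random walk started at zero, with steps $\pm1$ of mean $\Delta\in(0,1/2]$. For every $N\ge0$, both $\Delta\sum_{0\le j<N}\PP\{S_j\le0\}$ and $\Delta\sum_{0\le j<N}\PP\{S_j<0\}$ differ from $F(\Delta,N)$ by at most $C$.
\end{lemma}

\pf{Proof}
By the nonuniform Berry--Esseen inequality \cite[Chapter V]{Pet}, for $j\ge1$ both probabilities are within $Cj^{-1/2}(1+\Delta\sqrt j)^{-3}$ of $\Phi(-\Delta\sqrt{j/(1-\Delta^2)})$. The latter is within $C\Delta^2e^{-j\Delta^2/4}$ of $\Phi(-\Delta\sqrt j)$. These errors sum to at most $C/\Delta$. By monotonicity, $\sum_{0\le j<N}\Phi(-\Delta\sqrt j)$ differs from the corresponding integral by at most 1.
\epf

\begin{thebibliography}{99}

\bibitem{Alg} P. Algoet. The strong law of large numbers for sequential decisions under uncertainty. \emph{IEEE Trans. Inform. Theory}, 40:609--633, 1994.

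\bibitem{Bol} E. Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.}, 10:672--688, 1982.

\bibitem{CD} J. Calder and N. Drenska. On prediction from expert advice with more than five experts. arXiv:2610.05186, 2026.

\bibitem{CL99} N. Cesa-Bianchi and G. Lugosi. On prediction of individual sequences. \emph{Ann. Statist.}, 27:1865--1895, 1999.

\bibitem{CL06} N. Cesa-Bianchi and G. Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem{DS} \L. D\c{e}bowski and T. Steifer. Universal coding and prediction on ergodic Martin-L\"of random points. arXiv:2005.03627, 2020.

\bibitem{EKMW} E. Even-Dar, M. Kearns, Y. Mansour, and J. Wortman. Regret to the best vs.\ regret to the average. \emph{Machine Learning}, 72:21--37, 2008.

\bibitem{FMG} M. Feder, N. Merhav, and M. Gutman. Universal prediction of individual sequences. \emph{IEEE Trans. Inform. Theory}, 38:1258--1270, 1992.

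\bibitem{GSE} P. Gaillard, G. Stoltz, and T. van Erven. A second-order bound with excess losses. In \emph{Conference on Learning Theory}, 2014.

\bibitem{GLM} L. Gy\"orfi, G. Lugosi, and G. Morvai. A simple randomized algorithm for sequential prediction of ergodic time series. \emph{IEEE Trans. Inform. Theory}, 45:2642--2650, 1999. arXiv:0805.3091.

\bibitem{GO} L. Gy\"orfi and Gy. Ottucs\'ak. Sequential prediction of unbounded stationary time series. \emph{IEEE Trans. Inform. Theory}, 53:1866--1872, 2007.

\bibitem{KGE} W. Koolen, P. Gr\"unwald, and T. van Erven. Combining adversarial guarantees and stochastic fast rates in online learning. arXiv:1605.06439, 2016.

\bibitem{MFG} N. Merhav, M. Feder, and M. Gutman. Some properties of sequential predictors for binary Markov sources. \emph{IEEE Trans. Inform. Theory}, 39:887--892, 1993.

\bibitem{OP} F. Orabona and D. P\'al. Coin betting and parameter-free online learning. In \emph{Advances in Neural Information Processing Systems}, 2016.

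\bibitem{Pet} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{REGK} S. de Rooij, T. van Erven, P. Gr\"unwald, and W. Koolen. Follow the leader if you can, hedge if you must. \emph{J. Mach. Learn. Res.}, 15:1281--1316, 2014.

\bibitem{SNL} A. Sani, G. Neu, and A. Lazaric. Exploiting easy data in online optimization. In \emph{Advances in Neural Information Processing Systems}, 2014.

\bibitem{Vog} W. Vogel. An asymptotic minimax theorem for the two armed bandit problem. \emph{Ann. Math. Statist.}, 31:444--451, 1960.

\end{thebibliography}

\end{document}
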